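# Deciding correctness and completeness of data-independent logic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give decision procedures for logic programs that process a list of numbers by polynomial arithmetic, without testing its elements. A program may split its list nondeterministically, recurse on either end, and use mutually recursive auxiliary predicates. Only the main predicate has to be specified, by a recursion that may work on both ends of the list. We prove that correctness is decidable, and that so is completeness of a correct program. For a correct program, the algorithm constructs an approximate specification of the auxiliary predicates that satisfies Clark's condition. The underlying result is a decision procedure for polynomial identities between functions of consecutive segments of a list. In particular, it decides whether a program with accumulators agrees with a directly recursive definition. If list elements may be compared with constants, correctness becomes undecidable.

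## 1. Introduction

This paper aims to make proofs of correctness and completeness automatic for a natural class of logic programs.

Drabent [2016] gives simple declarative conditions for both properties, and names their automation as an important task. There are two obstacles. The conditions quantify over all ground instances of the clauses, and checking them may require induction. Moreover, they may fail for a correct and complete program until somebody supplies a better specification, in particular for the auxiliary predicates. No algorithm overcomes these obstacles for all programs.

We overcome both for *grammar programs*. These are definite clause grammars over lists of numbers, with results computed by arbitrary polynomials. They are data-independent: the clauses that apply to a list depend only on its length. The class contains polynomial left and right folds, and divide-and-conquer programs that may split their input anywhere. Specifications are given by *segment functions*, which are defined by recursion on both ends of a list. We prove the following.

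- Polynomial identities between segment functions of consecutive sublists are decidable (Th. 3.1).
- Correctness of a grammar program is decidable. Every correct program has a proof by Clark's method, with a specification that the algorithm finds (Th. 4.5).
- Completeness of a correct grammar program is decidable, and so are functionality and equivalence of functional programs (Sect. 5.1).
- If all predicates are specified, full correctness remains decidable with balanced splitting, overlapping calls and threaded accumulators (Th. 5.4).

Known methods based on Hilbert's basis theorem compare two computations that traverse their input in the same way. Here the program and its specification need not do so. We compensate by treating the list as a window into an infinite sequence of indeterminates. Removing the first element of a list is then the same, up to a shift, as removing the last one. The Ritt–Raudenbush basis theorem for difference polynomials replaces Hilbert's theorem.

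**Preliminaries.** A *specification* is a set $S$ of ground atoms. A program $P$ with least Herbrand model $\mathcal M_P$ is *correct* w.r.t. $S$ if $\mathcal M_P\subseteq S$, and *complete* w.r.t. $S$ if $S\subseteq\mathcal M_P$. It is *fully correct* w.r.t. an approximate specification $S_{compl},S_{corr}$ if $S_{compl}\subseteq\mathcal M_P\subseteq S_{corr}$.

An atom is *covered* w.r.t. $S$ if it is the head of a ground clause instance whose body atoms are in $S$. We use two sufficient conditions, both valid for infinite programs [Drabent 2016].

- If $S\models P$, then $P$ is correct w.r.t. $S$ [Clark 1979].
- Let a natural number, its level, be assigned to each atom of $S$. If each atom of $S$ is covered by an instance whose body atoms have smaller levels, then $P$ is complete w.r.t. $S$ [Deransart and Małuszyński 1993].

*Numbers* are the elements of a field $K=\mathbb Q(z_1,\dots,z_e)$, $e\ge0$, and are treated as constants of the language. The $z_i$ serve as symbolic parameters. Polynomials have coefficients in $K$ unless stated otherwise. A polynomial that vanishes on all integer arguments is zero, so it makes no difference whether list elements range over $K$, $\mathbb Q$ or $\mathbb Z$.

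By a list we mean a list of numbers. Its length is $|l|$, and concatenation is written $l\cdot l'$. The functions $\mathit{first}$ and $\mathit{last}$ return the end elements, and $\mathit{tail}$ and $\mathit{init}$ remove the first and the last element, respectively. On the empty list, the former two return $0$ and the latter two return $[\,]$.

A *Presburger set* is a subset of $\mathbb N^r$ given by a formula of Presburger arithmetic. Such a set is effectively a finite union of *linear sets* $b+\mathbb Nu_1+\dots+\mathbb Nu_t$ [Ginsburg and Spanier 1966]. For $r=1$ it is ultimately periodic.

**Organization of the paper.** Section 2 defines the programs and specifications. Section 3 decides identities. Sections 4 and 5 treat correctness and completeness. Section 6 shows that two of the restrictions cannot be dropped. Related work, remarks and conclusions follow. The proofs of two lemmas are in the appendix.

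## 2. Programs and specifications

### 2.1 Segment functions

**Definition 2.1.** A *segment recursion* of dimension $k$ consists of a vector $c\in K^k$ and a polynomial map $R\colon K\times K\times K^k\times K^k\to K^k$. It defines a function $h$ on lists by
$$h([\,])=c,\qquad h(l)=R\big(\mathit{first}(l),\ \mathit{last}(l),\ h(\mathit{tail}(l)),\ h(\mathit{init}(l))\big)\quad\text{for } l\ne[\,].$$
A *segment function* is a composition $e\circ h$, where $e$ is a polynomial map.

It is a *right fold* if $R$ uses only its first and third arguments, and a *left fold* if $R$ uses only its second and fourth arguments.

The two directions differ in power. Consider the right fold $g([\,])=0$, $g([x]\cdot l)=x+g(l)^2$. The coefficients of $g([x_1,\dots,x_n,y])$, as a polynomial in $y$, have transcendence degree $n$. So they cannot be computed from a state of bounded dimension, and $g$ is not a left fold.

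**Lemma 2.2.** *Segment functions are effectively closed under tupling and under composition with polynomial maps. Moreover:*

1. *The functions $\mathit{first}$ and $\mathit{last}$ are segment functions, and so is the indicator of $|l|\in N$ for a Presburger set $N$.*
2. *If $f$ is a segment function, then so are $f\circ\mathit{tail}$ and $f\circ\mathit{init}$.*
3. *Let $u$ be a segment function, $G$ a polynomial map, and $\delta_1,\dots,\delta_m$ nonempty compositions of $\mathit{tail}$ and $\mathit{init}$. If $g(l)=G(u(l),g(\delta_1l),\dots,g(\delta_ml))$ for all $l\ne[\,]$, then $g$ is a segment function.*

See the appendix for a proof.

**Example 2.3.** Let $w([\,])=f([\,])=0$, and for nonempty $l$ let
$$w(l)=w(\mathit{init}(l))+(\mathit{first}(l)-\mathit{last}(l))^2,\qquad f(l)=f(\mathit{tail}(l))+w(l).$$
Then $f([x_1,\dots,x_n])=\sum_{i<j}(x_i-x_j)^2$. So segment functions can express some doubly nested iterations.

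### 2.2 Grammar programs

We write clauses with arithmetic expressions and concatenation. Such a clause stands for the set of ground clauses obtained by substituting numbers and lists for its variables and evaluating the expressions. In Prolog one would use arithmetic built-ins, together with `append` or difference lists.

**Definition 2.4.** In a *grammar program*, each predicate $q$ has two arguments, a list and a vector from $K^{k_q}$. The program is a finite set of clauses
$$q\big(w_1\cdots w_m,\ R(\bar X,V_1,\dots,V_n)\big)\ \leftarrow\ q_1(L_1,V_1),\dots,q_n(L_n,V_n)\qquad(m,n\ge0).\tag{1}$$
Each *item* $w_j$ is either some $L_i$ or a one-element list $[X]$. Each $L_i$ occurs exactly once among the items. The variables $\bar X$ of the one-element items are distinct, the $V_i$ are tuples of distinct new variables, and $R$ is a polynomial map. One predicate $p$ is the *main* one.

Given a segment function $f$ and a Presburger set $N\subseteq\mathbb N$, we consider the approximate specification
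$$S_{corr}=\{p(l,f(l))\mid l\text{ is a list}\}\ \cup\ \{\text{all ground atoms for predicates other than }p\},$$
$$S_{compl}=\{p(l,f(l))\mid |l|\in N\}.$$
It says nothing about the auxiliary predicates.

**Example 2.5 (Accumulators).** For polynomial maps $F,e$ and a vector $c$, the tail recursive program
$$p(L,e(B))\leftarrow \mathit{acc}(L,c,B).\qquad \mathit{acc}([\,],A,A).\qquad \mathit{acc}([X]\cdot L,A,B)\leftarrow \mathit{acc}(L,F(A,X),B).$$
computes a left fold. Its $p$-atoms are those of the grammar program
$$p(L,e(B))\leftarrow q(L,B).\qquad q([\,],c).\qquad q(L\cdot[X],F(A,X))\leftarrow q(L,A).$$

**Example 2.6.** The program SPREAD summarizes a list by its length $N$, a pivot element $M$, and the sums $D$ and $E$ of the deviations from $M$ and of their squares. Below, $\Delta$ abbreviates $M_2-M_1$.
$$
\begin{aligned}
&p(L,\ NE-D^2)\leftarrow s(L,(N,M,D,E)).\\
&s([X],\ (1,X,0,0)).\\
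&s\big(L_1\cdot L_2,\ (N_1+N_2,\ M_1,\ D_1+D_2+N_2\Delta,\ E_1+E_2+2\Delta D_2+N_2\Delta^2)\big)\leftarrow\\
&\qquad s(L_1,(N_1,M_1,D_1,E_1)),\ s(L_2,(N_2,M_2,D_2,E_2)).
\end{aligned}
$$
A fourth clause is the third one with $L_2\cdot L_1$ in its head, so the pivot may come from either part. The predicate $s$ is not a function of its list. Nevertheless SPREAD is correct w.r.t. the function $f$ of Ex. 2.3.

## 3. Deciding identities

For lists $l_1,\dots,l_r$ and $0\le i<j\le r$, write $l_{ij}=l_{i+1}\cdots l_j$.

**Theorem 3.1 (Identities).** *There is an algorithm for the following problem. The input is a segment recursion $h$, a Presburger set $\Lambda\subseteq\mathbb N^r$, and a polynomial $\pi$ in vector variables $Y_{ij}$, $0\le i<j\le r$. The question is whether*
$$\pi\big((h(l_{ij}))_{i<j}\big)=0\quad\text{for all lists } l_1,\dots,l_r\text{ with }(|l_1|,\dots,|l_r|)\in\Lambda .$$

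By tupling, an identity may involve any finite number of segment functions.

### 3.1 Difference polynomials

The ring $\mathcal D$ of *difference polynomials* in unknowns $y_1,\dots,y_d$ is the polynomial ring over $K$ in the indeterminates $\sigma^sy_j$, $s\in\mathbb N$. The *shift* $\sigma$ is its $K$-algebra endomorphism that sends $\sigma^sy_j$ to $\sigma^{s+1}y_j$.

An ideal $I$ is *perfect* if $\sigma(I)\subseteq I$ and the following rule preserves membership in $I$:
$$\text{from }\ \sigma^{s_1}(g)\cdots\sigma^{s_t}(g)\ \text{ infer }\ g\qquad(t\ge1,\ \text{repetitions allowed}).$$
Let $\langle E\rangle$ be the least perfect ideal containing $E$. It is the closure of $E$ under effective rules with finitely many premises each. So for finite $E$ it is recursively enumerable, uniformly in $E$.

**Basis theorem** [Ritt and Raudenbush 1939; see also Cohn 1965, Ch. 3]. *Every ascending chain of perfect ideals of $\mathcal D$ is eventually constant.*

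### 3.2 Growing a segment

Let $\mathcal A=K[a_0,a_1,\dots]$, with the shift $\sigma(a_s)=a_{s+1}$. Write $a[s,t)$ for the list $[a_s,\dots,a_{t-1}]$. The recursion for $h$ can be evaluated on such lists, and
$$\sigma\big(h(a[s,t))\big)=h(a[s+1,t+1)).\tag{2}$$

Let $\mathcal D$ be the ring of difference polynomials in unknowns $X_0,\dots,X_r$ and the components of the $Y_{ij}$. For $n\in\mathbb N^r$, put $s_i=n_1+\dots+n_i$ and $s_0=0$. Let $\mathit{ev}_n\colon\mathcal D\to\mathcal A$ be the $K$-algebra homomorphism that commutes with $\sigma$ and satisfies
$$\mathit{ev}_n(X_i)=a_{s_i},\qquad \mathit{ev}_n(Y_{ij})=h(a[s_i,s_j)).$$
The identity of Th. 3.1 holds for all lists of lengths $n$ iff $\mathit{ev}_n(\pi)=0$.

**Lemma 3.2.**

1. *The kernel of $\mathit{ev}_n$ is a perfect ideal.*
2. *For each $u\in\mathbb N^r$ one can compute an endomorphism $\Phi_u$ of $\mathcal D$ such that $\mathit{ev}_{n+u}=\mathit{ev}_n\circ\Phi_u$ for all $n\in\mathbb N^r$.*

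*Proof.* (1) The kernel is an ideal closed under $\sigma$. Suppose that a product of shifts of $g$ lies in it. Since $\mathcal A$ has no zero divisors, some shift of $\mathit{ev}_n(g)$ is zero. Since $\sigma$ is injective on $\mathcal A$, we get $\mathit{ev}_n(g)=0$.

(2) By composition, it suffices to consider the $k$-th unit vector $u$. Let $\Phi_u$ be the $K$-algebra endomorphism that commutes with $\sigma$ and satisfies
$$
\Phi_u(X_i)=\begin{cases}X_i& i<k,\\ \sigma X_i& i\ge k,\end{cases}
\qquad
\Phi_u(Y_{ij})=\begin{cases}Y_{ij}& j<k,\\ \sigma Y_{ij}& i\ge k,\\ R(X_i,X_j,\sigma Y_{ij},Y_{ij})& i<k\le j.\end{cases}
$$
Passing from $n$ to $n+u$ increases $s_i$ by one exactly when $i\ge k$. With (2), this settles all cases but the last.

In the last case the segment becomes $a[s_i,s_j+1)$. Its first element is $a_{s_i}$ and its last element is $a_{s_j}$. Its tail is $a[s_i+1,s_j+1)$, on which $h$ has the value $\mathit{ev}_n(\sigma Y_{ij})$ by (2). Its $\mathit{init}$ is $a[s_i,s_j)$. So the required equality is the defining equation of $h$. ∎

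*Proof of Theorem 3.1.* We may assume that $\Lambda$ is a linear set $b+\mathbb Nu_1+\dots+\mathbb Nu_t$. Define finite sets
$$E_0=\{\pi\},\qquad E_{m+1}=E_m\cup\Phi_{u_1}(E_m)\cup\dots\cup\Phi_{u_t}(E_m).$$
By the basis theorem, $E_{m+1}\subseteq\langle E_m\rangle$ for some $m$. Such an $m$ can be found by enumerating all the ideals $\langle E_m\rangle$ in parallel. We claim that the identity holds iff $\mathit{ev}_b(E_m)=\{0\}$, which can be tested.

If $g\in E_m$, then $\mathit{ev}_b(g)=\mathit{ev}_n(\pi)$ for some $n\in\Lambda$, by Lemma 3.2(2). This gives the "only if" part.

For the converse, suppose that $\mathit{ev}_n$ vanishes on $E_m$. By Lemma 3.2(1) it vanishes on $\langle E_m\rangle$, hence on each $\Phi_{u_j}(E_m)$. By Lemma 3.2(2), each $\mathit{ev}_{n+u_j}$ then vanishes on $E_m$. By induction from $n=b$, we obtain $\mathit{ev}_n(\pi)=0$ for all $n\in\Lambda$. ∎

**Example 3.3.** Let $y$ be the sum of a list computed as a left fold, and $y'$ the sum computed as a right fold. Take $r=1$ and $\pi=y-y'$. Writing $\Phi$ for $\Phi_1$, we have $\Phi y=y+X_1$ and $\Phi y'=X_0+\sigma y'$. A direct calculation gives
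$$\Phi^2\pi=\Phi\pi+\sigma\Phi\pi-\sigma\pi .$$
So $m=1$ works, and it suffices to test the lengths 0 and 1. The equation describes an induction step. It derives the claim for a list from the claims for its $\mathit{init}$, its tail, and the list with both ends removed.

**Corollary 3.4.** *For segment functions $f,g$ and a polynomial map $\odot$, the following are decidable:*

1. *whether $f=g$, in particular for a left fold $f$ and a right fold $g$;*
2. *whether $f(l\cdot l')=f(l)\odot f(l')$ for all lists $l,l'$;*
3. *whether $f$ is invariant under permutations of its argument.*

*Proof.* The first two are instances of Th. 3.1. For the third, adjoin indeterminates $x,y$ to $K$. For a segment recursion $h$, the function $h_x(l)=h([x]\cdot l)$ satisfies $h_x(l)=R(x,\mathit{last}(l),h(l),h_x(\mathit{init}(l)))$ for $l\neq[\,]$. So it is a segment function by Lemma 2.2. By symmetry, so is $h(l\cdot[x])$.

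Hence Th. 3.1 decides the identities $f([x]\cdot l)=f(l\cdot[x])$ and $f([x,y]\cdot l)=f([y,x]\cdot l)$. A rotation and an adjacent transposition generate all permutations. ∎

## 4. Deciding correctness

Fix a grammar program $P$ and a segment function $f$. Theorem 3.1 does not apply directly. The program may compute its result in exponentially many ways, and its auxiliary predicates need not define functions. We choose one computation for each length, and relate all the others to it by a polynomial congruence.

### 4.1 Canonical results

A *derivation tree* for $q$ has a clause (1) for $q$ at its root, and derivation trees for $q_1,\dots,q_n$ as its subtrees. Its *size* $|\tau|$ is the total number of one-element items in its clauses. Composing the maps $R$ gives a polynomial map $\mathit{val}_\tau$ on lists of length $|\tau|$. By data independence,
$$\mathcal M_P=\{\,q(l,\mathit{val}_\tau(l))\mid \tau\text{ is a derivation tree for }q,\ |l|=|\tau|\,\}.\tag{3}$$

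Let $N_q$ be the set of sizes of the derivation trees for $q$. It is the length set of a context-free language, hence a computable Presburger set [Parikh 1966].

A *context* $C$ is a derivation tree with one subtree replaced by a hole. It defines a polynomial map $\mathit{val}_C(l',v,l'')$. Here $v$ is the value at the hole, and $l',l''$ are the elements consumed to the left and to the right of it. Their lengths are fixed by $C$. If $C$ is a context for $p$ with a hole for $q$, then
$$q(l,v)\in\mathcal M_P\quad\text{implies}\quad p\big(l'\cdot l\cdot l'',\ \mathit{val}_C(l',v,l'')\big)\in\mathcal M_P.\tag{4}$$

**Lemma 4.1.** *For each predicate $q$ one can compute a segment function $c_q$ such that $q(l,c_q(l))\in\mathcal M_P$ whenever $|l|\in N_q$.*

The proof, in the appendix, iterates a single context of bounded size. We fix these functions from now on.

### 4.2 Certificates

Let $\overline K$ be the algebraic closure of $K$.

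**Definition 4.2.** A *certificate* gives, for each predicate $q$, a binary relation $\approx_q$ on $\overline K^{\,k_q}$. The relation is presented as the set of common zeros of finitely many polynomials over $K$. The following must hold.

- **(C1)** Each $\approx_q$ is transitive, and $v\approx_pv'$ implies $v=v'$.
- **(C2)** For each clause (1) and all $\bar x$ over $\overline K$: if $v_i\approx_{q_i}v_i'$ for $i=1,\dots,n$, then $R(\bar x,v_1,\dots,v_n)\approx_qR(\bar x,v'_1,\dots,v'_n)$.
- **(C3)** For each clause (1), all numbers $\bar x$ and all lists $l_i$ with $|l_i|\in N_{q_i}$,
$$R(\bar x,c_{q_1}(l_1),\dots,c_{q_n}(l_n))\ \approx_q\ c_q(l),$$
where $l$ is the corresponding instance of $w_1\cdots w_m$.
- **(C4)** $c_p(l)=f(l)$ whenever $|l|\in N_p$.

It is decidable whether given polynomials form a certificate. Conditions (C1) and (C2) are implications between polynomial equations over $\overline K$. By the Nullstellensatz they reduce to radical membership tests.

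Conditions (C3) and (C4) are instances of Th. 3.1. For (C3), take one segment for each item. A segment for $L_i$ has its length in $N_{q_i}$. A segment for $[X]$ has length 1, and $X$ is its first element. A clause without items needs only an evaluation.

**Proposition 4.3 (Soundness).** *Given a certificate, let*
$$S'=\{\,q(l,v)\mid |l|\in N_q,\ v\in K^{k_q},\ v\approx_qc_q(l)\,\}.$$
*Then $S'\models P$ and $S'\subseteq S_{corr}$. Hence $P$ is correct w.r.t. $S_{corr}$.*

*Proof.* Take a ground instance of (1) with body atoms $q_i(l_i,v_i)\in S'$, and with the list $l$ in its head. Each $|l_i|$ is in $N_{q_i}$, so $|l|\in N_q$. By (C2) and (C3),
$$R(\bar x,v_1,\dots,v_n)\ \approx_q\ R(\bar x,c_{q_1}(l_1),\dots,c_{q_n}(l_n))\ \approx_q\ c_q(l).$$
By transitivity the head is in $S'$. If $p(l,v)\in S'$, then $v=c_p(l)=f(l)$ by (C1) and (C4). ∎

**Proposition 4.4 (Existence).** *If $P$ is correct w.r.t. $S_{corr}$, then it has a certificate.*

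*Proof.* Let $W_q$ be the set of vectors $v$ such that $q(l,v)\in\mathcal M_P$ for some $l$. Let $Z_q$ be its Zariski closure in $\overline K^{\,k_q}$. The points of $W_q$ have coordinates in $K$, so $Z_q$ is defined by polynomials over $K$.

Put $v\approx_qv'$ iff $v,v'\in Z_q$ and
$$\mathit{val}_C(l',v,l'')=\mathit{val}_C(l',v',l'')\tag{5}$$
for every context $C$ for $p$ with a hole for $q$, and all lists $l',l''$ of the lengths required by $C$. These are polynomial conditions over $K$. By Hilbert's basis theorem, finitely many of them suffice.

Condition (C1) holds, since equality is transitive and the empty context is allowed for $q=p$. Condition (C4) follows from Lemma 4.1 and the correctness of $P$.

For (C3), call the two compared vectors $v$ and $v'$. By Lemma 4.1, both $q(l,v)$ and $q(l,v')$ are in $\mathcal M_P$. So $v,v'\in Z_q$. By (4) and the correctness of $P$, both sides of (5) equal $f(l'\cdot l\cdot l'')$.

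For (C2) we use the following fact. A polynomial over $\overline K$ that vanishes on a product of sets also vanishes on the product of their Zariski closures. This is seen by treating one factor at a time. Note also that $K$ is dense in $\overline K$.

For $\bar x$ over $K$, the map $R$ sends $W_{q_1}\times\dots\times W_{q_n}$ into $W_q$, because the lists of the body atoms can be chosen independently. By the fact, for $\bar x$ over $\overline K$ it sends $Z_{q_1}\times\dots\times Z_{q_n}$ into $Z_q$.

Now fix $i$ and a pair $v_i\approx_{q_i}v_i'$. Fix a context $C$ for $p$ with a hole for $q$, and lists $l',l''$. Consider the equation
$$\mathit{val}_C\big(l',R(\bar x,u_1,\dots,v_i,\dots,u_n),l''\big)=\mathit{val}_C\big(l',R(\bar x,u_1,\dots,v'_i,\dots,u_n),l''\big).$$
It holds when $\bar x$ is over $K$ and $u_j\in W_{q_j}$ for all $j\ne i$. Indeed, $C$, the clause, and derivation trees producing the $u_j$ together form a context for $p$ with a hole for $q_i$. So the equation is an instance of (5) for $v_i,v_i'$.

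By the fact, the equation holds for all $\bar x$ over $\overline K$ and all $u_j\in Z_{q_j}$. Thus replacing one argument of $R$ by a related one gives a related result, provided that the other arguments lie in the sets $Z_{q_j}$. Replacing the arguments one by one and using transitivity gives (C2). For $n=0$, (C2) only says that $R(\bar x)\in Z_q$, which was shown above. ∎

**Theorem 4.5 (Correctness).** *It is decidable whether a grammar program $P$ is correct w.r.t. the specification $S_{corr}$ given by a segment function $f$. If it is, one can compute a finitely described specification $S'\subseteq S_{corr}$ with $S'\models P$.*

*Proof.* Run two searches in parallel. The first looks for a derivation tree $\tau$ for $p$ such that $\mathit{val}_\tau$ and $f$ are different polynomial maps on lists of length $|\tau|$. By (3), it succeeds iff $P$ is not correct. The second looks for a certificate. By Props. 4.3 and 4.4, it succeeds iff $P$ is correct, and it then provides $S'$. ∎

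**Example 4.6.** For SPREAD, let $\approx_p$ be equality. Let $\approx_s$ relate two vectors $(n,m,d,e)$ when they have the same triple
$$(n,\ d+nm,\ e+2dm+nm^2).$$
The recursive clauses add these triples. The result $ne-d^2$ depends only on the triple. These relations form a certificate.

The resulting specification $S'$ says that $l$ is nonempty and that the triple consists of its length, its sum and its sum of squares. It leaves the pivot unconstrained. So $S'$ is strictly larger than $\mathcal M_P$, as is typical of approximate specifications.

## 5. Deciding completeness

### 5.1 Grammar programs

**Corollary 5.1 (Full correctness).** *It is decidable whether a grammar program is fully correct w.r.t. $S_{compl},S_{corr}$.*

*Proof.* First decide correctness. Suppose that $P$ is correct. By (3), it has an answer $p(l,v)$ for a list $l$ iff $|l|\in N_p$, and then $v=f(l)$. So $P$ is complete w.r.t. $S_{compl}$ iff $N\subseteq N_p$. This is a sentence of Presburger arithmetic. ∎

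Call $P$ *functional* if for each $l$ there is at most one $v$ with $p(l,v)\in\mathcal M_P$.

**Corollary 5.2.** *Functionality of grammar programs is decidable. It is also decidable whether a given functional grammar program and another grammar program define the same relation by their main predicates.*

*Proof.* By Lemma 4.1, $P$ is functional iff it is correct w.r.t. the specification given by its own function $c_p$. In that case, another program defines the same relation iff it is correct w.r.t. this specification and its main predicate has the length set $N_p$. ∎

So a specification may itself be a functional grammar program.

### 5.2 Length guards, overlapping calls and accumulators

If the user specifies every predicate, a wider class of clauses can be handled. Predicates now have the form $q(l,x,y)$, with vectors $x$ of inputs and $y$ of outputs.

**Definition 5.3.** A *segment program* is a finite set of clauses
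$$q(L_{0r},X,t)\ \leftarrow\ q_1(L_{i_1j_1},t_1,Y_1),\dots,q_n(L_{i_nj_n},t_n,Y_n),$$
where $L_{ij}=L_{i+1}\cdots L_j$, and $X,Y_1,\dots,Y_n$ are tuples of distinct variables. Each clause has a Presburger *guard* $\Lambda\subseteq\mathbb N^r$. It stands for those of its instances in which $(|L_1|,\dots,|L_r|)\in\Lambda$.

Each $t_m$ is a tuple of polynomials in $X$, $Y_1,\dots,Y_{m-1}$ and the first elements of $L_1,\dots,L_r$. The tuple $t$ may also use $Y_n$.

The predicates are numbered $0,\dots,\nu-1$. In every instance, each body atom must have either a shorter list than the head, or the same list and a predicate with a smaller number.

We consider specifications
$$S=\{\,q(l,x,e_q(x,h(l)))\mid q\text{ is a predicate},\ |l|\in N^S_q,\ x\text{ is a vector of numbers}\,\},$$
where $h$ is a segment recursion, the $e_q$ are polynomial maps, and the $N^S_q$ are Presburger sets.

**Theorem 5.4.** *A segment program $P$ is correct and complete w.r.t. $S$ iff $S\models P$ and every atom of $S$ is covered w.r.t. $S$. This is decidable.*

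*Proof.* If $\mathcal M_P=S$, then both conditions hold, since $\mathcal M_P$ is a fixed point of the immediate consequence operator. Conversely, the first condition implies correctness. The second implies completeness, with the level of $q(l,x,y)$ being $\nu|l|$ plus the number of $q$.

For a clause $C$, let $\Lambda_C$ be the set of length vectors in its guard for which the list of each body atom has its length in the corresponding $N^S_{q_m}$. This is a Presburger set.

Fix lists with lengths in $\Lambda_C$, and an input $x$. Exactly one instance of $C$ with these data has its body in $S$, because $S$ determines $Y_1,\dots,Y_n$ from left to right. For lengths outside $\Lambda_C$ there is no such instance. The output in the head of this instance is a fixed polynomial in $x$ and the values of $h$ and $\mathit{first}$ on segments.

Hence $S\models C$ iff two statements hold on $\Lambda_C$. One says that the total length is in $N^S_q$, and is a Presburger sentence. The other says that the output equals $e_q(x,h(l_{0r}))$. Comparing the coefficients of the monomials in $x$ reduces it to finitely many instances of Th. 3.1.

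Suppose now that $S\models P$. Then $q(l,x,y)\in S$ is covered iff $|l|$ is the sum of a vector in $\Lambda_C$, for some clause $C$ for $q$. Whether this holds for all $|l|\in N^S_q$ is again a Presburger sentence. ∎

**Example 5.5.** Take the clause $q([U],A,Az+U)$ and the clause
$$q(L_1\cdot L_2,A,C)\leftarrow q(L_1,A,B),\ q(L_2,B,C)$$
with the guard $1\le|L_2|\le|L_1|\le|L_2|+1$. This program threads an accumulator through a balanced splitting. Theorem 5.4 applies with the specification that $q([u_1,\dots,u_n],a,b)$ holds iff $n\geq1$ and $b=az^n+\sum_iu_iz^{n-i}$.

## 6. Undecidable variants

Data independence is essential. The argument uses the classical encoding of Post's correspondence problem by two linear languages.

**Proposition 6.1.** *If items $[c]$ with a constant $c$ are allowed in grammar programs, then correctness w.r.t. $S_{corr}$ is undecidable, even for clauses with at most one body atom.*

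*Proof.* Take an instance $(u_1,v_1),\dots,(u_k,v_k)$ of Post's problem. Represent its letters, the indices $1,\dots,k$ and a marker $\#$ by distinct numbers, forming a set $\Gamma$.

Let $B_u$ be the least set of lists that contains $[\#]$ and, together with $l$, contains each $[i]\cdot l\cdot\mathit{rev}(u_i)$. Define $B_v$ likewise. The instance has a solution iff $B_u$ and $B_v$ share a list other than $[\#]$. A program of the stated kind defines $\{p(l,0)\mid l\in B_u,\ l\ne[\#]\}$.

Membership of a list over $\Gamma$ in $B_v$ is determined by bounded tests on its length and its two ends, and by membership of a shorter segment. On $\Gamma$, tests on elements are polynomial functions, by interpolation. By Lemma 2.2, some segment function $f$ therefore agrees with the indicator of $B_v$ on lists over $\Gamma$. The program is correct w.r.t. the specification given by $f$ iff the instance has no solution. ∎

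The order of the two tests in Cor. 5.1 also matters.

**Proposition 6.2.** *Completeness of a grammar program w.r.t. $\{p([\,],0)\}$ is undecidable.*

*Proof.* For an integer polynomial $Q$, take the clauses $n([\,],0)$, $\ n(L,V+1)\leftarrow n(L,V)$, and
$$p(L_1\cdots L_k,\ Q(V_1,\dots,V_k))\leftarrow n(L_1,V_1),\dots,n(L_k,V_k).$$
The program is complete iff $Q$ has a zero in $\mathbb N^k$. This is undecidable [Matiyasevich 1970]. ∎

## 7. Related work

**Proof methods.** We use the framework of Drabent [2016] and the correctness condition of Clark [1979]. For any correct program, $\mathcal M_P$ itself satisfies Clark's condition. However, it comes with no description on which the condition could be checked. Theorem 4.5 provides such a description for a possibly larger specification. The view of logic programs as attribute grammars is developed by Deransart and Małuszyński [1993].

**Algebraic decision procedures.** Ascending chains of polynomial ideals are used to check invariants by Müller-Olm and Seidl [2004], and to decide zeroness of polynomial automata by Benedikt et al. [2017]. The proof of Th. 3.1 follows that pattern, with perfect difference ideals.

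The closest predecessor of that theorem is due to Kauers [2004; 2007]. He decides identities between sequences given by nested polynomial recurrences, which may involve an arbitrary sequence $x_1,x_2,\dots$. In our terms, these recurrences extend the list at one end. Theorem 3.1 allows both ends, and several adjacent segments. We know of no earlier procedure even for comparing a polynomial left fold with a polynomial right fold.

Seidl, Maneth and Kemper [2018] decide equivalence of top-down tree-to-string transducers. From them we take the parallel search for a counterexample and an invariant, and the use of Zariski closure in products. Their transducers recurse on the same input tree, whereas our specification does not see the derivation tree. The relation $\approx_q$ in Prop. 4.4 is an algebraic form of the usual syntactic congruence. The recursion scheme of Df. 2.1 is that of trellis automata [Culik et al. 1984], with polynomial maps in place of finite tables.

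**Aggregation.** Chen et al. [2017] characterize aggregations whose result does not depend on how the input is partitioned, in terms of list homomorphisms. Invariance under permutations is decided by Chen, Song and Wu [2016] for a class of numerical transducers, and by Clemente [2025] for polynomial automata over finite alphabets. These models read their input in one direction. They allow tests on the input, so they are incomparable with ours.

**Automated induction.** Giesl and Kapur [2001] identify classes of conjectures decidable by induction. Pham et al. [2016] give decision procedures for formulas with certain catamorphisms. De Angelis et al. [2022] and Katsura et al. [2025] use catamorphisms to solve Horn clauses over algebraic data types. Mesnard et al. [2026] apply theorem provers to Prolog verification. The last three address wider classes of programs than ours, and do not decide them.

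## 8. Remarks

**Declarativeness.** All statements above concern the least Herbrand model. Grammar programs need not terminate under any selection rule. They may, for instance, contain cycles of clauses that consume no elements.

**Other data.** List elements may be tuples of numbers. It suffices to use a tuple of indeterminates for each $a_s$ and each $X_i$.

Results may be lists built by concatenation. Represent $[v_0,\dots,v_{m-1}]$ by $(\sum_iv_iz^i,\ z^m)$, with a new parameter $z$. This representation is injective, and concatenation becomes the polynomial map $(u,s),(u',s')\mapsto(u+su',ss')$. Thus the comparison of naive and accumulating list reversal is an instance of Cor. 3.4.

**Future work.** The algorithms rest on two basis theorems, and we prove no bound on their running time. Section 4 assumes that the main predicate is specified by a function, and we do not treat arbitrary polynomial relations there. We also leave open whether the length guards of Sect. 5.2 can be combined with unspecified auxiliary predicates.

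## 9. Conclusions

For data-independent grammar programs with polynomial arithmetic, full correctness is decidable. The user specifies only the main predicate, by a recursion that may be unrelated to that of the program. The algorithm finds both the induction scheme and an approximate specification of the remaining predicates. For segment programs with all predicates specified, Clark's condition and coverage together are necessary, sufficient and decidable. Allowing grammar programs to test list elements makes correctness undecidable.

## Appendix. Proofs

*Proof of Lemma 2.2.* Two segment recursions can be run side by side, which gives tupling. Closure under polynomial maps is immediate.

(1) The functions $\mathit{first}$ and $\mathit{last}$ are obtained by letting $R$ be a projection. An ultimately periodic set is recognized by a deterministic automaton over one letter. Let $h(l)$ be the indicator vector of its state after $|l|$ steps. Then $h(l)$ is a linear function of $h(\mathit{tail}(l))$.

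(2) For a segment recursion $h$, the pair $(h,h\circ\mathit{tail})$ is a segment recursion. Its new component is the third argument of $R$. The case of $\mathit{init}$ is symmetric.

(3) Let $u=e\circ h$, and let $s$ bound the lengths of the compositions $\delta_i$. Let $H$ be the tuple consisting of $h$ and all the functions $g\circ\delta$, where $\delta$ is a composition of fewer than $s$ operations, possibly none.

Take $l\ne[\,]$. If $\delta$ is a composition of between 1 and $s$ operations, then $g(\delta l)$ is a component of $H(\mathit{tail}(l))$ or of $H(\mathit{init}(l))$. Also, $h(l)$ is a polynomial function of $\mathit{first}(l)$, $\mathit{last}(l)$ and these two vectors. Hence so are $u(l)$ and $g(l)$. Thus $H$ is a segment recursion. ∎

*Proof of Lemma 4.1.* Let $P$ have $\nu$ predicates, and let $\mu\ge2$ bound the number of items in a clause. Measure the height of a tree by the number of nodes on its longest path. A tree of height $H$ has size at most $\mu^H$. Put $b=\mu^{\nu+1}$ and $d=b!$.

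Let $n\in N_q$ with $n\ge b$, and take a tree for $q$ of size $n$ with the fewest nodes. Its height exceeds $\nu$, so it has a subtree of height exactly $\nu+1$. Some predicate repeats on a longest path of that subtree. So the tree has the form $C[D[\tau]]$, where the root and the hole of the context $D$ have the same predicate, and $|D|\le b$.

We have $|D|>0$, since otherwise removing $D$ would give a tree of the same size with fewer nodes. Thus $|D|$ divides $d$. The sizes of the trees $C[D^j[\tau]]$, $j\ge1$, therefore include all of $n+d\mathbb N$.

Since $N_q$ is a computable Presburger set, we can partition it effectively into finitely many pieces. The pieces are singletons $\{n\}$ with $n<b$, and progressions $n+d\mathbb N$, where $n$ is the least element of $N_q\cap[b,\infty)$ in its residue class modulo $d$. For each piece we find, by search, a tree of size $n$. For a progression we take it in the form $C[D[\tau]]$ above.

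By Lemma 2.2(1,2), the element at a fixed distance from either end of a list is a segment function. So for a singleton piece, the value of the chosen tree extends to a segment function.

For a progression, let $D$ consume $\alpha$ elements to the left of its hole and $\beta$ to the right. Define $g$ as follows.

- If $|l|\le|\tau|$, let $g(l)$ be the value of $\tau$ on $l$ padded with zeros.
- Otherwise let $g(l)=\mathit{val}_D\big(l',\ g(\mathit{tail}^\alpha\mathit{init}^\beta l),\ l''\big)$. Here $l'$ and $l''$ consist of the first $\alpha$ and the last $\beta$ elements of $l$, with missing elements read as zeros.

The two cases can be combined by an indicator of lengths. As $\alpha+\beta>0$, Lemma 2.2(3) shows that $g$ is a segment function. By induction on $j$, it equals the value of $D^j[\tau]$ on lists of length $|\tau|+j|D|$.

Now apply $\mathit{val}_C$ to the end elements of $l$ and the value of $g$ on the remaining segment. This gives a segment function that equals the value of $C[D^j[\tau]]$ on lists of the corresponding length.

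Finally, let $c_q$ be the sum of the functions constructed for the pieces, each multiplied by the indicator of its piece. For $|l|\in N_q$, the vector $c_q(l)$ is the value on $l$ of a derivation tree for $q$. By (3), $q(l,c_q(l))\in\mathcal M_P$. ∎

## References

- M. Benedikt, T. Duff, A. Sharad, and J. Worrell. 2017. Polynomial automata: Zeroness and applications. In *Proc. LICS*.
- Y.-F. Chen, C.-D. Hong, O. Lengál, S.-C. Mu, N. Sinha, and B.-Y. Wang. 2017. An executable sequential specification for Spark aggregation. arXiv:1702.02439.
- Y.-F. Chen, L. Song, and Z. Wu. 2016. The commutativity problem of the MapReduce framework: A transducer-based approach. arXiv:1605.01497.
- K. L. Clark. 1979. *Predicate Logic as Computational Formalism*. Technical Report 79/59, Imperial College, London.
- L. Clemente. 2025. The commutativity problem for effective varieties of formal series, and applications. arXiv:2503.21697.
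- R. M. Cohn. 1965. *Difference Algebra*. Interscience.
- K. Culik II, J. Gruska, and A. Salomaa. 1984. Systolic trellis automata, I and II. *Int. J. Comput. Math.* 15 and 16.
- E. De Angelis, F. Fioravanti, A. Pettorossi, and M. Proietti. 2022. Verifying catamorphism-based contracts using constrained Horn clauses. arXiv:2205.06236.
- P. Deransart and J. Małuszyński. 1993. *A Grammatical View of Logic Programming*. MIT Press.
- W. Drabent. 2016. Correctness and completeness of logic programs. *ACM Trans. Comput. Log.* 17, 3. arXiv:1412.8739.
- J. Giesl and D. Kapur. 2001. Decidable classes of inductive theorems. In *Proc. IJCAR*.
- S. Ginsburg and E. H. Spanier. 1966. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16, 285–296.
- H. Katsura, N. Kobayashi, K. Sakayori, and R. Sato. 2025. Automated catamorphism synthesis for solving constrained Horn clauses over algebraic data types. arXiv:2507.20726.
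- M. Kauers. 2004. Computer proofs for polynomial identities in arbitrary many variables. In *Proc. ISSAC*.
- M. Kauers. 2007. An algorithm for deciding zero equivalence of nested polynomially recurrent sequences. *ACM Trans. Algorithms* 3, 2.
- Yu. V. Matiyasevich. 1970. Enumerable sets are Diophantine. *Soviet Math. Dokl.* 11, 354–358.
- F. Mesnard, T. Marianne, and É. Payet. 2026. Automated theorem proving for Prolog verification. arXiv:2601.03849.
- M. Müller-Olm and H. Seidl. 2004. Computing polynomial program invariants. *Inf. Process. Lett.* 91, 233–244.
- R. J. Parikh. 1966. On context-free languages. *J. ACM* 13, 570–581.
- T.-H. Pham, A. Gacek, and M. W. Whalen. 2016. Reasoning about algebraic data types with abstractions. arXiv:1603.08769.
- J. F. Ritt and H. W. Raudenbush. 1939. Ideal theory and algebraic difference equations. *Trans. Amer. Math. Soc.* 46, 445–452.
- H. Seidl, S. Maneth, and G. Kemper. 2018. Equivalence of deterministic top-down tree-to-string transducers is decidable. *J. ACM* 65, 4.
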